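\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fL}{\mathfrak L}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\wb}{\bar w}
\newcommand{\zb}{\bar z}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Holographic Entanglement Entropy and the Weyl Anomaly\\ in All Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the entropy of a squashed cone in general higher derivative gravity, for any extrinsic curvature and any splitting. We then resolve the puzzle of Hung, Myers and Smolkin in every even dimension, for arbitrary smooth entangling surfaces and to all orders in the higher derivative couplings. The logarithmic term of holographic entanglement entropy equals the entropy of the Weyl anomaly, provided that the boundary splitting is fixed by the Euler--Lagrange equation of the anomaly itself. Such a splitting always exists, and all such splittings give the same answer. The logarithmic term therefore depends on the bulk theory only through its anomaly. The dependence is not linear. In six dimensions we find the exact correction to the known formula. It is quartic in the extrinsic curvature and rational in the central charges.
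\end{abstract}

\tableofcontents

\section{Introduction}

For field theories dual to Einstein gravity, entanglement entropy is the area of a minimal surface divided by $4G_N$ \cite{RT,LM}. With higher derivative terms in the bulk, holographic entanglement entropy (HEE) is not simply Wald entropy \cite{Wald,HMS}. The corrections were found in \cite{FPS} for curvature-squared actions, and by Dong and Camps \cite{Dong,Camps} for actions without derivatives of the curvature.

Miao and Guo \cite{MG} treated the general action $L(g,R,\nabla R,\dots)$. They identified the terms that contribute and gave a formal expression for the entropy, which they evaluated for special cones. They also pointed out the splitting problem: the entropy depends on how the smooth metric is divided among terms that differ only away from replica index $n=1$. Later work showed that total derivatives have no entropy \cite{DongMiao}, that on shell the entropy is a limit of Wald entropies \cite{DL}, and that conical solutions obey a variational principle \cite{DM}. An integral formula is known for $f(\text{Riemann})$ theories at first order in the couplings \cite{BCV}. The lack of a general explicit formula is noted in \cite{DMR}.

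The main application in \cite{MG} concerns the logarithmic term $s_{\log}\log(\ell/\delta)$ of entanglement entropy in even dimension $d$. One expects $s_{\log}$ to be the entropy of the Weyl anomaly, regarded as a Lagrangian. This holds for $d=4$ \cite{Solodukhin}. For $d=6$, Hung, Myers and Smolkin (HMS) found a mismatch with holography \cite{HMS}, which Miao and Guo removed for surfaces without extrinsic curvature. Miao \cite{Miao} then treated general surfaces in $d=6$; see also \cite{Safdi,Anastasiou}. He used the Einstein splitting in the bulk and fitted a boundary splitting to the holographic answer, leaving open what fixes it. We know of no general result for $d\ge8$.

We obtain three results.

First, a splitting defines a path of smooth metrics from the given metric to a rotationally symmetric one, which we call the \emph{seed}. The entropy is the Wald entropy of the seed plus an explicit integral along this path (Theorem~\ref{th:closed}).

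Second, let $\cA$ be the Weyl anomaly of any bulk metric theory with perturbative higher derivative terms. Choose a boundary cone $\gamma_\nu$ on which the Euler--Lagrange tensor of $\cA$ is less singular than $1/r^2$, and let $\gamma_0$ be its seed. Then for every even $d\geq4$ and to all orders in the couplings,
\begin{equation}\label{main}
s_{\log}=S[\cA;\gamma_\nu]=S_{\rm Wald}[\cA;\gamma_0].
\end{equation}
This is Theorem~\ref{th:main}. The Wald formula of HMS thus holds for every surface, once it is evaluated on the seed.

Third, for $d=6$ we find
\begin{equation}\label{six}
s_{\log}=s_{\rm lin}-\frac{3\pi}{40B_3}\int_\Sigma\Big[20(B_1-4B_2)^2\tr\mathring Y^2+(7B_1-12B_2+48B_3)^2(\tr Y)^2\Big].
\end{equation}
Here $s_{\rm lin}$ is the first-order result, which is linear in the central charges. We have set $Y_{ij}=\frac14\mathring K_{aik}\mathring K^{ak}{}_j$, and a ring denotes the traceless part.

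Sect.~2 defines cones and their entropy, and Sect.~3 derives the closed formula. Sect.~4 proves (\ref{main}) and Sect.~5 proves (\ref{six}). Sect.~6 contains checks, and Sect.~7 concludes. We work in Euclidean signature with formal series throughout.

\section{The entropy of a cone}

\subsection{The replica trick}

Let $\Sigma$ be a closed codimension-two surface with coordinates $y^i$ and trivial normal bundle. Let $w$ be a complex normal coordinate on the $n$-fold cover, and $z=w^n$ the coordinate on the quotient. Put
\[
\nu=n-1,\qquad \eps=1-\frac1n,\qquad A=-\frac\eps2\log z\zb,\qquad t=(w\wb)^\nu=e^{-2A}.
\]
We expand fields in the monomials
\begin{equation}
e_{p+k\nu}(w)\,e_{\bar p+\bar k\nu}(\wb),\qquad e_\alpha(w)=\frac{w^\alpha}{\Gamma(1+\alpha)},\qquad p,\bar p\in\mathbb Z,\quad k,\bar k\ge0 .
\end{equation}
The coefficients are power series in $\nu$ and smooth in $y$. Call the span $\cR$; compare the triple expansion of \cite{DM}. For $p<0$, the function $e_{p+k\nu}$ vanishes if $k=0$. Otherwise it is $O(\nu)$, and we call it a \emph{pole}. It follows that $\cR$ is a ring. Since $\p e_\alpha=e_{\alpha-1}$, both $\p$ and $\pb$ map $\cR$ onto itself. The labels $k,\bar k$ add under multiplication and are unchanged by differentiation.

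For a tensor component, let $c$ be the number of lower indices $w$ minus the number of lower indices $\wb$. A term has \emph{degree} $p+\bar p$ and \emph{charge} $m=p-\bar p+c$. It is $Z_n$ invariant when
\begin{equation}\label{Zn}
m=k-\bar k .
\end{equation}

A \emph{cone} $G$ is an invariant metric equal to $dw\,d\wb+\gamma_{ij}(y)dy^idy^j$ plus terms of positive degree, finitely many in each degree. It is a cone \emph{over} the smooth metric $g$ obtained by setting $\nu=0$. Its \emph{seed} $g_0$ is obtained by keeping only $k=\bar k=0$ and then setting $\nu=0$. By (\ref{Zn}) the seed is rotationally symmetric.

The metrics of \cite{MG}, with any splitting, are cones without poles. A splitting is a way of distributing each Taylor coefficient of $g$ among the pairs $(k,\bar k)$ allowed by (\ref{Zn}).

\subsection{Would-be logarithmic terms}

Let $\cL=\sqrt G\,L$ be the Lagrangian density in the coordinates $(z,y)$, with measure $d\,{\rm Re}z\;d\,{\rm Im}z$. Write
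\[
\delta\cL=E\cdot\delta G+\p\cdot\Theta(\delta G).
\]
Integration over $\Sigma$ is understood from now on.

In an invariant density $F$, the terms with $p=\bar p=-1$ have the form $\eps^2\sum_{k\ge1}\phi_k(\eps)(z\zb)^{-1+k\eps}$. These are Dong's would-be logarithms, whose integrals are only of order $\eps$. Define
\begin{equation}
\cN(F)=\pi\sum_{k\ge1}\frac{\phi_k(0)}{k}.
\end{equation}
For a current $J$, let $\cF(J)$ be the $r$-independent term of its outward flux through $|z|=r$ at $\eps=0$. The entropy is
\begin{equation}\label{S}
S[L;G]=\cN(\cL)-\cF\big(\Theta(\p_\eps G)\big),
\end{equation}
with $\p_\eps$ taken at fixed $z$.

This is what remains of $\p_\eps\int\cL$ at $\eps=0$ after one drops power divergences, the bulk term $\int E\cdot\p_\eps G$ and the outer boundary term. It is the prescription of \cite{LM,Dong} in the form given in \cite{DM}. Two choices of $\Theta$ differ by an identically conserved current, which has no flux.

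\subsection{Basic properties}

Part (a) of the next lemma is due to Dong and Miao \cite{DongMiao}, and part (c) to Dong and Lewkowycz \cite{DL}. We give proofs in the present setting.

\begin{lemma}\label{lem:basic}
(a) A covariant total derivative has zero entropy.

(b) For a family $G_\tau$ of cones over a fixed metric, $\p_\tau S=\cN(E\cdot\p_\tau G)$. In particular, changing the coefficients of $G$ by $O(\nu)$ does not change $S$.

(c) If $E\cdot\p_\eps G$ has no terms of degree $-2$, or if $G$ has only terms with $k=\bar k=0$, then $S=S_{\rm Wald}(g_0)$.
\end{lemma}

\begin{proof}
Let $J$ be an invariant current with components in $\cR$. The part of its flux that is constant in $r$ as $\eps\to0$ comes from poles, so it has the form $\eps\sum_{k\ge1}f_kr^{2k\eps}$. Then $\p\cdot J$ has $\phi_k=kf_k/\pi$, and
\begin{equation}\label{div}
\cN(\p\cdot J)=\cF(\p_\eps J).
\end{equation}
This gives (a).

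For (b), apply (\ref{div}) to $J=\Theta(\p_\tau G)$. Since $\p_\tau G$ vanishes at $\eps=0$, we have $\p_\eps J=\p_\tau\Theta(\p_\eps G)$ there, and the flux terms cancel. The last statement holds because $\cN(\nu F)=0$ for $F\in\cR$.

For (c), first let $G$ have only terms with $k=\bar k=0$. Then $\cN(\cL)=0$. Also $\p_\eps G$ is a smooth tensor plus $\pounds_\zeta g_0$, where $\zeta=-z\log z\,\p_z+\text{c.c.}$ By Noether's identity, $\Theta(\pounds_\zeta g_0)$ is the derivative of the Noether charge of $\zeta$, plus terms proportional to $\zeta$ whose flux vanishes as $r\to0$. Around the circle $\zeta$ jumps by $2\pi$ times the rotational Killing vector. The flux is therefore the Noether charge that defines Wald entropy, as in \cite{IW}.

In general, let $F_k$ be the part of the flux of $\Theta(\p_\eps G)$ at finite $\eps$ that has the form $r^{2k\eps}(\alpha+\beta\log r)$. The hypothesis gives $r\p_rF_k=\p_\eps(2\pi\eps^2\phi_kr^{2k\eps})$. For $k\ge1$ the only solution of this form is
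\[
F_k=\p_\eps\big(\pi\eps\phi_kr^{2k\eps}/k\big).
\]
At $\eps=0$ these terms cancel $\cN(\cL)$, so $S=-F_0$. Only the part of $G$ with $k=\bar k=0$ enters $F_0$, and that case has been treated.
\end{proof}

\section{A closed formula for general higher derivative gravity}

Let $G$ have no poles. Multiply each term by $s^{k+\bar k}$ and set $\nu=0$. This gives a path of smooth metrics $g_s$ from the seed $g_0$ to $g_1=g$. For constant $A$, let $G(A)$ be the pullback of $g_{s=e^{-A}}$ under $z\mapsto e^Az$, and put $h=\p_AG(A)$. For a function $f(z,\zb)$, expand the linearized field equations about $G(A)$ as
\begin{equation}
\delta E[fh]=\sum_{a,b\ge0}(\p^a\pb^bf)\,E_{ab}[h].
\end{equation}
The sum is finite.

\begin{theorem}\label{th:closed}
For any Lagrangian $L(g,R,\nabla R,\dots)$ and any cone without poles,
\begin{equation}\label{closed}
S=S_{\rm Wald}(g_0)-\frac\pi4\int_0^\infty dA\sum_{a,b\ge0}(-1)^{a+b}\,\p^a\pb^b\big(h\cdot E_{a+1,b+1}[h]\big)\Big|_{z=0}.
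\end{equation}
\end{theorem}

\begin{proof}
Consider a term of $G$ in a component with $u$ normal indices. By (\ref{Zn}), in the coordinate $z$ it is proportional to $z^p\zb^{\bar p}e^{(p+\bar p+u-k-\bar k)A}$. So, up to $O(\nu)$ changes of coefficients, $G$ is $G(A)$ with $A=-\frac\eps2\log z\zb$ substituted in its components.

For an arbitrary function $A(z,\zb)$, expand in the derivatives $A_{ab}=\p^a\pb^bA$:
\[
\cL=\cL_0+\sum\cL_{ab}A_{ab}+\frac12\sum\cL_{ab;cd}A_{ab}A_{cd}+\dots .
\]
The coefficients depend on $z,\zb$ and $A$. Define
\[
W(A)=\sum_{a,b\ge0}(-1)^{a+b}\p^a\pb^b\cL_{a+1,b+1}\big|_{z=0},\qquad
N(A)=\sum_{a,b\ge0}(-1)^{a+b}\p^a\pb^b\cL_{a+1,0;0,b+1}\big|_{z=0}.
\]
For a differential operator $P=\sum P_{ab}\p^a\pb^b$, put $\Res P=\sum(-1)^{a+b}\p^a\pb^bP_{a+1,b+1}(0)$. The Leibniz rule gives telescoping sums, with the results
\begin{equation}\label{res}
\Res(\p^{a+1}\circ Q)=\sum_{b\ge0}(-1)^b\p^a\pb^bQ_{0,b+1}(0),\qquad
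\Res(\p^{a+1}\pb^{b+1}\circ Q)=\p^a\pb^bQ_{00}(0).
\end{equation}

The first identity with $a=0$, and its conjugate, show that $\pi\Res$ of the operator $f\mapsto\p\cdot\Theta(fh)$ is the flux of $\Theta(h\log z\zb)$. Hence $-\cF=\frac\pi2W(0)$. Next, $A_{a+1,0}=-\frac\eps2(-1)^aa!\,z^{-a-1}$, so the would-be logarithm in $\cL$ is $\eps^2N(A)/(4z\zb)$. Here $N$ is a polynomial in $t$ without constant term. Therefore
\begin{equation}\label{MGrule}
S=\frac\pi2\Big[W(0)+\int_0^\infty N\,dA\Big].
\end{equation}
The two terms are the generalized Wald entropy and the anomaly of entropy of \cite{MG}.

Now linearize the Euler--Lagrange expression of $A$ about a constant. With primes denoting $\p_A$, this gives the operator
\[
Pf=\cL_0''f+\sum\cL'_{ab}\p^a\pb^bf+\sum(-1)^{a+b}\p^a\pb^b\Big(\cL'_{ab}f+\sum\cL_{ab;cd}\p^c\pb^df\Big).
\]
The first sum contributes $W'$ to $\Res P$. By (\ref{res}), the terms of the second sum with $a,b\ge1$ contribute $W'$, those with $b=0$ contribute $-N$, and those with $a=0$ contribute $-N$. Thus
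\[
\Res P=2W'-2N .
\]
On the other hand, the Euler--Lagrange expression is $E\cdot h$. So $Pf=h\cdot\delta E[fh]+fE\cdot\p_Ah$, and $\Res P$ is the sum in (\ref{closed}).

Eq.~(\ref{MGrule}) now becomes $S=\frac\pi2W(\infty)-\frac\pi4\int\Res P\,dA$. After rescaling $z$, $W(A)$ is the value of $W(0)$ for the path $s\mapsto g_{se^{-A}}$. As $A\to\infty$ this path becomes constant, and Lemma~\ref{lem:basic}(c) gives $\frac\pi2W(\infty)=S_{\rm Wald}(g_0)$.
\end{proof}

\section{Resolution of the HMS puzzle in all even dimensions}

\subsection{Setting and statement}

Let $d\ge4$ be even. The bulk Lagrangian is
\[
L=-\frac{R+d(d-1)}{16\pi G_N}+\sum_a\lambda_aL_a ,
\]
where the $L_a$ are polynomial contractions of the curvature and its covariant derivatives. We work with power series in $\lambda$, and adjust a constant term so that AdS of unit radius is a solution. The trace-reversed field equation is $\hat E_{MN}=R_{MN}+d\,g_{MN}+O(\lambda)=0$.

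A boundary metric $\gamma$ determines the truncated Fefferman--Graham (FG) metric
\begin{equation}\label{FG}
g_+=x^{-2}(dx^2+\gamma_x),\qquad\gamma_x=\gamma+x^2\gamma_2+\dots+x^{d-2}\gamma_{d-2},
\end{equation}
through the condition $\hat E_{MN}=O(x^{d-2})$. The recursion is recalled in the appendix. The Weyl anomaly $\cA(\gamma)$ is the coefficient of $1/x$ in $\cL(g_+)$ \cite{HS}. In the conventions of \cite{HMS} it is $-\langle T^\mu{}_\mu\rangle$.

Let $\cO$ be the Euler--Lagrange tensor of $\cA$. For Einstein gravity this is a multiple of the FG obstruction tensor \cite{GH}. We call a boundary cone $\gamma_\nu$ \emph{admissible} if
\begin{equation}\label{adm}
\cO(\gamma_\nu)\ \text{has no terms of degree}\le-2 .
\end{equation}
This condition refers only to the anomaly. By Lemma~\ref{lem:basic}(b), it makes $S[\cA;\gamma_\nu]$ stationary under changes of the splitting.

In the bulk, write the metric as $x^{-2}\hat G$, and give a term with a factor $x^v$ the degree $v+p+\bar p$. A \emph{bulk cone} over $\gamma$ is a $Z_n$-invariant metric with the following properties.
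\begin{itemize}
\item $\hat G$ is $dx^2+dw\,d\wb+\gamma_{ij}dy^idy^j$ plus terms of positive degree. At each degree and each order in $\lambda$, the powers of $x$ are bounded above, and each occurs in finitely many terms. In other words, the poles have bounded order.
\item $x^2\hat E_{MN}$ vanishes through degree $d-2$.
\item At $\nu=0$ the metric equals $g_+$ through degree $d-2$.
\end{itemize}
We call it \emph{regular} if it is in FG gauge and $\gamma_x$ contains only even, non-negative powers of $x$.

The entropy of a bulk cone is an integral over $x$, and $s_{\log}$ is the coefficient of $1/x$ in the integrand. It involves only terms of degree at most $d-2$. Lemma~\ref{lem:basic} applies to it, because an $x$-derivative has no $1/x$ term. Our one physical input is the standard one \cite{LM,Dong,DL,DM}: HEE is the entropy of a local conical solution that reduces to the given solution at $n=1$.

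The choice of coordinates in this definition is harmless. A change of coordinates at $\nu=0$ lifts to an invariant one, on multiplying each term of charge $m$ by $w^{m\nu}$ or $\wb^{|m|\nu}$. Any invariant change acts on the seed by a rotationally symmetric diffeomorphism, so by Lemma~\ref{lem:basic}(c) it preserves $s_{\log}$. In particular, $w=0$ need not be the extremal surface of $g_+$.

\begin{theorem}\label{th:main}
For every $\gamma$ and $\Sigma$, the following hold to all orders in $\lambda$.

(i) Bulk cones over $\gamma$ exist, and all have the same $s_{\log}$.

(ii) There is an admissible cone over $\gamma$ without poles.

(iii) Every admissible cone $\gamma_\nu$ over $\gamma$, with seed $\gamma_0$, satisfies (\ref{main}).

(iv) For Einstein gravity, $4G_Ns_{\log}$ is the Graham--Witten anomaly \cite{GW}, that is, the logarithmic coefficient in the area of a minimal surface ending on $\Sigma$.
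\end{theorem}

By (ii), the middle member of (\ref{main}) can always be computed from (\ref{closed}).

\subsection{Solving the conical field equations}

A derivative along $y$ comes with a factor of $x$ and so raises the degree. At each degree we therefore meet the operator $\fL$, defined as the linearization of $R_{MN}+d\,g_{MN}$ about AdS with $y$-derivatives dropped. It acts on $h=\delta\hat G$. We call a tensor \emph{even} if it is invariant under $x\to-x$.

\begin{lemma}\label{lem:linear}
(a) Let $\sigma$ be even, polynomial in $x$ and $Z_n$ invariant, and let it obey the linearized Bianchi identity. Then $\fL h=\sigma$ has an even, polynomial, invariant solution with $h_{xM}=0$.

(b) Let $P$ be an even polynomial in $x,w,\wb$ of degree $j$, with $1\le j\le d-2$, $P_{xM}=0$ and $\fL P=0$. Then $P$ is the value at $\nu=0$ of an even, polynomial, invariant solution of $\fL h=0$ with $h_{xM}=0$.

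Both statements also hold for series in $x$ with powers bounded above, without the parity and gauge conditions.
\end{lemma}

\begin{proof}
(a) Let $x^v\sigma_v$ be the top power in $\sigma$. We have $\fL(x^vh_v)=x^vr(h_v)+\text{lower powers}$, where $r$ is the flat linearized Ricci operator on fields depending only on $w,\wb$. The coefficient $\sigma_v$ obeys the flat Bianchi identity. The appendix solves $r(h_v)=\sigma_v$ in $\cR$.

If $v=0$, then (\ref{bianchi}) gives $\sigma_{xx}=0$, and we may take $h_{xx}=0$. So in all cases $h_{xx}=O(x^2)$, and a polynomial gauge transformation (\ref{gauge}) sets $h_{xM}=0$. By (\ref{lin}), $\fL h$ is then polynomial. Subtracting it lowers the top power of $\sigma$, and the process ends. Every step preserves degree, charge, $k$ and $\bar k$. For series, the descent simply continues.

(b) Decompose $P$ by charge. For $m=0$ it is already invariant. For $m>0$, replace each $e_p(w)$ by $e_{p+m\nu}(w)$; the case $m<0$ is conjugate. The result is invariant, and $\fL$ of it contains only terms with $p\le-1$ and $\bar p\ge0$.

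Since $p-\bar p+c=m\ge1$ and $c\le2$, the only possible such term is $\sigma_{ww}\propto x^{j-1}e_{\nu-1}(w)$. In the even case it requires $j$ to be odd. By (\ref{lin}), the field $h_{ww}=x^{j+1}e_{\nu-1}(w)$ has $\fL h$ with the single component
\[
(\fL h)_{ww}=\tfrac12(j+1)(d-1-j)\,x^{j-1}e_{\nu-1}(w).
\]
The coefficient is nonzero for $j\le d-2$. A multiple of this field cancels the error, and it vanishes at $\nu=0$.
\end{proof}

\paragraph{Proof of (i).}
Use induction on the order in $\lambda$ and on the degree. At each step the field equation reads $\fL h=\sigma$, where $\sigma$ is built from terms already found. The Bianchi identity for $\hat E$, whose earlier terms vanish, gives the linearized identity for $\sigma$.

In FG gauge with even $\gamma_x$, the curvature differs from that of AdS by $O(x^2)$ in an orthonormal frame. Hence $\sigma$ is even and polynomial in $x$. Lemma~\ref{lem:linear}(a) gives a solution. At $\nu=0$ it differs from the corresponding term of $g_+$ by a homogeneous solution, which we correct with Lemma~\ref{lem:linear}(b). So regular bulk cones exist. The argument also shows that any partial solution, regular or not, can be continued.

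Let $G$ and $G'$ be two bulk cones over $\gamma$. We join them by a family $G_\tau$ of bulk cones, polynomial in $\tau$. Given the family at earlier steps, the construction above gives a next term $h_\tau$, polynomial in $\tau$. Let $h$ and $h'$ be the corresponding terms of $G$ and $G'$. Replace $h_\tau$ by
\[
h_\tau+(1-\tau)(h-h_0)+\tau(h'-h_1).
\]
The added terms are homogeneous solutions that vanish at $\nu=0$, and the endpoints are now correct. By Lemma~\ref{lem:basic}(b), $s_{\log}$ is constant along the family. \qed

\subsection{From the bulk to the boundary}

Add arbitrary even terms of order $x^d$ or higher to $\gamma_x$ in (\ref{FG}). The $1/x$ coefficient of a tangential component $\Theta^\mu$ involves $\gamma_x$ and its variation only below order $x^d$, so it is unchanged. The $1/x$ coefficient of $\cL$ is also unchanged. Indeed, the added terms enter it linearly through $E\cdot\delta g+\p\cdot\Theta$, and neither term contributes at this order.

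Now vary $\gamma$, holding the added terms fixed. Writing $[\,\cdot\,]$ for the coefficient of $1/x$, we get
\begin{equation}\label{varA}
\delta\cA=[E\cdot\delta g]+\p_\mu[\Theta^\mu].
\end{equation}
Since $x^2\hat E=O(x^d)$, the first term contains $\delta\gamma$ without derivatives. Hence $\cO$ is the first surviving coefficient of the tangential field equations, and $[\Theta^\mu]$ is a valid choice of $\Theta$ for $\cA$. These are polynomial identities in the derivatives of $\gamma$, so they also hold over $\cR$.

Let $\gamma_\nu$ be the boundary value of a regular bulk cone. Through degree $d-2$, the coefficients of $\gamma_x$ below $x^d$ obey the FG recursion. They are therefore the FG coefficients of $\gamma_\nu$. The field equation at order $x^d$ then says that $\gamma_\nu$ is admissible. Taking the coefficient of $1/x$ in (\ref{S}) and using (\ref{varA}) gives
\begin{equation}\label{bb}
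s_{\log}=S[\cA;\gamma_\nu].
\end{equation}

\paragraph{Proof of (ii).}
Write $\gamma$ in Fermi coordinates about $\Sigma$. Then $|m|$ is at most the degree for every term of $\gamma$, and hence of $g_+$. The construction in (i) produces only terms with
\begin{equation}\label{bound}
k+\bar k\le\text{degree}.
\end{equation}
Indeed, this property is preserved in forming the sources and in Lemma~\ref{lem:linear}(a), while the terms added in Lemma~\ref{lem:linear}(b) have $k+\bar k=|m|$.

At $x=0$, the sum of (\ref{Zn}) and (\ref{bound}) gives $2p+c\ge2k$. A pole in $w$ has $p\le-1$ and $k\ge1$, so it would need $c\ge4$. Poles in $\wb$ are excluded in the same way. \qed

\paragraph{Proof of (iii).}
We show that every admissible $\gamma_\nu$ is, through degree $d-2$, the boundary value of a regular bulk cone. Suppose that this has been arranged at earlier steps, and continue the bulk cone by one step. Its boundary value differs from $\gamma_\nu$ at this step by a tensor $\eta$ that vanishes at $\nu=0$. Both cones satisfy (\ref{adm}) at this step. So $\eta$ is annihilated by the linearized $\cO$ of Einstein gravity, with $y$-derivatives dropped.

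Let $h=\eta+x^2\eta_2+\dots+x^{d-2}\eta_{d-2}$ be its linearized FG series. By (\ref{lin}), the components $(\fL h)_{xM}$ contain only powers of $x$ below $x^{d-2}$, so they vanish. The tangential components equal $x^{d-2}r(\eta_{d-2})$. This is proportional to the trace reverse of the linearized $\cO$, so it vanishes too. Adding $h$ to the bulk cone completes the step.

Eq.~(\ref{bb}) and part (i) now give the first equality in (\ref{main}). The second follows from (\ref{adm}) and Lemma~\ref{lem:basic}(c). \qed

\subsection{Einstein gravity}

It remains to prove (iv). Take $\lambda=0$ and a regular bulk cone. We pass to double null coordinates, again called $w,\wb,\theta^I$ with $\theta=(x,y)$, in which
\[
G=\Omega^2dw\,d\wb+q_{IJ}(d\theta^I+b^Idw)(d\theta^J+b^Jdw).
\]
The gauge conditions are $G^{ww}=G^{\wb\wb}=G^{wI}=0$. At each degree they prescribe $\pb\delta w$, $\p\delta\wb$ and $\pb\delta\theta^I$. They can thus be solved in $\cR$, invariantly and polynomially in $x$. At $\nu=0$, the new surface $w=\wb=0$ still ends on $\Sigma$.

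We use the standard form of Einstein's equations in this gauge \cite{Sachs,RS}. They express $\p\pb q$, $\p\pb\Omega$ and $\pb^2b$ as polynomials in
\[
q^{\pm1},\quad\Omega^{\pm1},\quad b,\quad\p q,\quad\pb q,\quad\p\Omega,\quad\pb\Omega,\quad\pb b
\]
and their $\theta$-derivatives. They also include the Raychaudhuri equations along $\pb$ and along $D=\p-b^I\p_I$.

Let $\cQ$ be the span of the $e_{p+k\nu}$ with $p\ge0$. Let $\cP$ be the span of $1$ and those with $p\ge1$. Both are rings, and $\p f\in\cQ$ exactly when $f\in\cP$. We claim that
\begin{equation}\label{class}
q,\Omega\in\cP\otimes\bar\cP,\qquad b\in\cQ\otimes\bar\cP .
\end{equation}
Use induction on the degree and, within each degree, on decreasing powers of $x$. On the right-hand sides, a term linear in an unknown of the same degree has at most one normal derivative. It therefore contains $\p_x$ or $1/x$, and involves only coefficients already treated. So $\p\pb q$, $\p\pb\Omega$ and $\pb^2b$ lie in $\cQ\otimes\bar\cQ$.

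This proves (\ref{class}) up to terms in the kernels of $\p\pb$ and $\pb^2$. By (\ref{Zn}), those terms are powers of $w^n$ or $\wb^n$ in $q$ and $\Omega$. In $b$ they are $w^\nu$ or $\wb$ times powers of $w^n$. All of them satisfy (\ref{class}).

By (\ref{class}), the terms of $q$ with $p=\bar p=0$ have $k=\bar k=0$. So the surface $w=\wb=0$ has the same induced metric in $g_+$ as in the seed. By Lemma~\ref{lem:basic}(c), the entropy is its area divided by $4G_N$.

Finally, we show that this surface is minimal. Keep only the terms with $\bar p=\bar k=0$. Then $q$, $\Omega$ and $w^{-\nu}b$ are series in $w^n$. The expansion along $D$ is $\vartheta=\vartheta_1w^\nu+\dots$, and $\vartheta_1$ at $\nu=0$ is the expansion of the surface in $g_+$. The Raychaudhuri equation is
\[
D\vartheta-2\vartheta D\log\Omega+\tfrac14|\pounds_Dq|^2=0 .
\]
Its only term with $k=1$ is $\nu\vartheta_1w^{\nu-1}$, so $\vartheta_1=0$. The same argument applies along $\pb$.

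The field equations hold through degree $d-2$, so the surface agrees with a minimal one below order $x^d$. These orders determine the logarithmic coefficient of the area \cite{GW}. \qed

\section{The universal term in six dimensions}

Up to a total derivative, the anomaly for $d=6$ is \cite{BFT,HMS}
\[
\cA=-(B_1I_1+B_2I_2+B_3I_3+2aE_6),
\]
where $E_6$ is the Euler density and
\[
I_1=C_{\kappa\mu\nu\lambda}C^{\mu\rho\sigma\nu}C_\rho{}^{\kappa\lambda}{}_\sigma,\qquad
I_2=C_{\mu\nu}{}^{\kappa\lambda}C_{\kappa\lambda}{}^{\rho\sigma}C_{\rho\sigma}{}^{\mu\nu},
\]
\[
I_3=C_{\mu\kappa\lambda\rho}\big(\delta^\mu_\nu\nabla^2+4R^\mu{}_\nu-\tfrac65R\,\delta^\mu_\nu\big)C^{\nu\kappa\lambda\rho}.
\]
Einstein gravity has $B_1:B_2:B_3=-12:-3:1$. Let $\gamma^E_\nu$ be its admissible cone from Theorem~\ref{th:main}(ii), and define $s_{\rm lin}=S[\cA;\gamma_\nu^E]$. This is linear in the central charges.

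\begin{theorem}
For $d=6$, eq.~(\ref{six}) holds to all orders in $\lambda$.
\end{theorem}

\begin{proof}
Let $\gamma_\nu=\gamma^E_\nu+\eta$ be the admissible cone of Theorem~\ref{th:main}(ii) for $\cA$. We may discard $O(\nu)$ changes of coefficients. By (\ref{Zn}) and (\ref{bound}), terms of degree one admit no splitting. At degree two, only terms of charge zero do. So $\eta$ starts with $\eta_2$, which is $(t-1)$ times a rotationally symmetric quadratic perturbation.

The entropy has total degree four, counting $y$-derivatives. Hence $S[\cA;\gamma_\nu^E+\eta]-s_{\rm lin}$ consists of a part linear in $\eta$ and a part quadratic in $\eta_2$. As we shall see, both involve $\eta_2$ only through its linearized Weyl tensor. Using linearized diffeomorphisms and Weyl rescalings, we may therefore take
\[
\eta_2=(t-1)\,w\wb\,\big(X_{ij}dy^idy^j-\tfrac12\kappa\,dw\,d\wb\big),\qquad\tr X=0 .
\]

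\emph{The linear part.} By Lemma~\ref{lem:basic}(b), the Einstein combination and the Euler density do not contribute. This leaves
\[
-(B_1+12B_3)I_1-(B_2+3B_3)I_2 .
\]
The flux term does not change, since $\p_\eps\eta=O(r^2\log r)$ and $\Theta$ differentiates it at most once. A would-be logarithm needs one factor $C_{wiwj}=-\nu w^{\nu-1}\mathring K_{zij}+\dots$, one conjugate factor, and the Weyl tensor of $\eta_2$. The contractions in the appendix give
\begin{align*}
\delta I_1&=\frac{\nu^2t(t-1)}{w\wb}\Big(24\tr XY+\frac{84}5\kappa\tr Y\Big),\\
\delta I_2&=\frac{\nu^2t(t-1)}{w\wb}\Big(-96\tr XY-\frac{144}5\kappa\tr Y\Big).
\end{align*}
The common prefactor has $\cN=\pi(\frac12-1)=-\frac\pi2$.

\emph{The quadratic part.} Only $C\nabla^2C$ contributes. At quadratic order it equals $3R_{\mu\nu}\nabla^2R^{\mu\nu}-\frac9{10}R\nabla^2R$ up to a total derivative. That derivative drops out by (\ref{div}), because $\eta_2$ vanishes at $\nu=0$. To leading order in $\nu$, the perturbation has $R_{ij}=-2(t-1)X_{ij}$ and normal Gaussian curvature $(t-1)\kappa$. Thus
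\[
I_3\simeq-\Big(12\tr X^2+\frac{12}5\kappa^2\Big)|\nabla t|^2,\qquad\cN(|\nabla t|^2)=2\pi .
\]

Put $\beta_1=B_1-4B_2$ and $\beta_2=7B_1-12B_2+48B_3$. The two parts add up to
\[
S-s_{\rm lin}=\int_\Sigma\Big[24\pi B_3\Big(\tr X^2+\frac{\kappa^2}5\Big)+12\pi\beta_1\tr XY+\frac{6\pi}5\beta_2\,\kappa\tr Y\Big].
\]
An admissible cone is a stationary point, so
\[
X=-\frac{\beta_1\mathring Y}{4B_3},\qquad\kappa=-\frac{\beta_2\tr Y}{8B_3}.
\]
Substitution gives (\ref{six}).
\end{proof}

\section{Checks and comparison with earlier work}

\paragraph{Four dimensions.}
The would-be logarithm in $C^2$ is $32\nu^2t\,\tr(\mathring K_z\mathring K_{\zb})/(w\wb)$. Adding the Wald term gives
\[
S[C^2]=-8\pi\int_\Sigma\big(C^{ab}{}_{ab}-\mathring K_{aij}\mathring K^{aij}\big),
\]
where $a,b$ are normal indices. With $\cA\supset-cC^2/16\pi^2$, this is the $c$-term of Solodukhin's formula \cite{Solodukhin}.

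\paragraph{Six dimensions.}
Both $\beta_1$ and $\beta_2$ vanish for Einstein gravity, so the new term in (\ref{six}) is of second order in the couplings. Thus $s_{\rm lin}$ is the linear function of the central charges that is correct at first order. It is the quantity computed with the Einstein splitting in \cite{Miao}. The new term vanishes when $\mathring K=0$, so the results of \cite{MG} are unaffected. For $\mathring K\ne0$, it shows that the linear formula is not exact.

\paragraph{A bulk check.}
The coefficients in (\ref{six}) can be tested at leading order without using the anomaly as an action. This check is not needed for the proofs.

Add $\alpha$ times the Gauss--Bonnet density to $R+30$. If the induced metric of the bulk surface is not split, the logarithmic term is linear in the central charges \cite{Safdi,Miao}. Now split it by $(t-1)X_{IJ}$. Stationarity in the normal metric sets the trace of $X$ to zero. The Einstein term contributes $\tr X^2/32G_N$. The Gauss--Bonnet field equations contain
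\[
2\alpha R_{IKLM}R_J{}^{KLM}=32\alpha\,Y_{IJ}\,\frac{\nu^2t}{w\wb}+\dots,
\]
which contributes $-\alpha\tr(XY)/G_N$.

The stationary value is $-8\alpha^2/G_N$ times the square of the five-dimensional traceless part of $Y$. Near the boundary, the bulk $Y$ is $x^2$ times the boundary one, with no radial components. The logarithmic coefficient is therefore
\[
-\frac{8\alpha^2}{G_N}\int_\Sigma\Big[\tr\mathring Y^2+\frac1{20}(\tr Y)^2\Big].
\]
To leading order, the central charges in \cite{HMS} give $B_3=1/(3072\pi G_N)$ and $\beta_2=-\beta_1=128\alpha B_3$. With these values, (\ref{six}) reproduces both coefficients.

\section{Conclusions}

Eq.~(\ref{closed}) evaluates the formal entropy of \cite{MG} for every Lagrangian and every splitting. Theorem~\ref{th:main} extends the resolution of the HMS puzzle to all even dimensions, all smooth surfaces and all orders in the couplings. It also supplies the missing rule for the boundary splitting. Because that rule depends on the anomaly, the logarithmic term is a nonlinear function of the central charges, as (\ref{six}) shows explicitly.

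Theorem~\ref{th:main} and eq.~(\ref{six}) are statements about power series in the couplings of purely metric bulk theories. We have not treated bulk matter, and we make no claim about conformal field theories without a gravity dual. For $d\ge8$, eqs.~(\ref{adm}) and (\ref{main}) reduce the problem to a finite local calculation, which we have not carried out explicitly.

\appendix
\section{Useful formulas}

\paragraph{Linearized equations.}
Let primes denote $\p_x$, and let $r$ be the flat linearized Ricci operator. For $h_{xM}=0$,
\begin{equation}\label{lin}
\begin{aligned}
2(\fL h)_{\mu\nu}&=-h''_{\mu\nu}+\frac{d-1}xh'_{\mu\nu}+\frac1x\delta_{\mu\nu}\tr h'+2r_{\mu\nu}(h),\\
2(\fL h)_{x\mu}&=\p^\nu h'_{\mu\nu}-\p_\mu\tr h',\qquad
2(\fL h)_{xx}=-\tr h''+\frac1x\tr h'.
\end{aligned}
\end{equation}
The operator $\fL$ is invariant under
\begin{equation}\label{gauge}
\delta h_{MN}=\p_M\zeta_N+\p_N\zeta_M-\frac2x\zeta^x\delta_{MN}.
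\end{equation}
The linearized Bianchi identity is
\begin{equation}\label{bianchi}
\begin{aligned}
\sigma'_{x\mu}-\frac{d-1}x\sigma_{x\mu}+\p^\nu\sigma_{\mu\nu}&=\frac12\p_\mu(\sigma_{xx}+\tr\sigma),\\
\frac12\sigma'_{xx}-\frac{d-1}x\sigma_{xx}+\p^\mu\sigma_{x\mu}&=\frac12\tr\sigma'.
\end{aligned}
\end{equation}

On a term proportional to $x^v$, the $x$-derivatives in the first line of (\ref{lin}) give a factor $v(d-v)$ on the traceless part and $v(2d-v)$ on the trace. These are nonzero for $0<v<d$. So the tangential equations fix $\gamma_2,\dots,\gamma_{d-2}$ uniquely, with the higher derivative terms acting as known sources at each order in $\lambda$. The Bianchi identity then gives $\hat E_{xx}=O(x^{d-2})$ and $\hat E_{x\mu}=O(x^{d-1})$.

\paragraph{The flat equation.}
Let $h$ depend only on $w,\wb$, with $h_{ww}=h_{\wb\wb}=0$. Let $I,J$ run over $(x,y)$, and put $H=h_{II}$ and $F_I=\p h_{I\wb}-\pb h_{Iw}$. Then
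\begin{gather*}
r_{IJ}=-2\p\pb h_{IJ},\qquad r_{Iw}=\p F_I,\qquad r_{I\wb}=-\pb F_I,\\
r_{ww}=-\tfrac12\p^2H,\qquad r_{\wb\wb}=-\tfrac12\pb^2H,\qquad r_{w\wb}=-\tfrac12\p\pb H-2\p\pb h_{w\wb}.
\end{gather*}
The flat Bianchi identity for a source $\sigma$ reads
\[
\pb\sigma_{Iw}+\p\sigma_{I\wb}=0,\qquad4\pb\sigma_{ww}=\p\sigma_{II},\qquad4\p\sigma_{\wb\wb}=\pb\sigma_{II}.
\]

Integrating first in $w$ and then in $\wb$ shows that every closed one-form with coefficients in $\cR$ is exact. The first identity therefore gives $F_I$, and hence $h_{Iw}$ and $h_{I\wb}$. The other two give a function $H$ with
\[
\p^2H=-2\sigma_{ww},\qquad\p\pb H=-\tfrac12\sigma_{II},\qquad\pb^2H=-2\sigma_{\wb\wb}.
\]
Solve $-2\p\pb h_{IJ}=\sigma_{IJ}$, taking $h_{xx}=0$ if $\sigma_{xx}=0$. Then add a harmonic multiple of $\delta_{ij}$ so that the trace equals $H$. Finally, solve the $w\wb$ equation for $h_{w\wb}$. This gives $r(h)=\sigma$.

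\paragraph{Contractions for $d=6$.}
Here $K_z=\frac12(K_1-iK_2)$, so that $Y=\frac12(\mathring K_z\mathring K_{\zb}+\mathring K_{\zb}\mathring K_z)$. To leading order in $\nu$, the Weyl tensor of $\eta_2$ is $(t-1)\hat C$, where
\begin{gather*}
\hat C_{w\wb w\wb}=-\tfrac3{20}\kappa,\qquad\hat C_{wi\wb j}=-\tfrac14X_{ij}-\tfrac3{40}\kappa\,\delta_{ij},\\
\hat C_{ikjl}=Z_{ij}\delta_{kl}+Z_{kl}\delta_{ij}-Z_{il}\delta_{kj}-Z_{kj}\delta_{il},\qquad Z_{ij}=\tfrac12X_{ij}+\tfrac1{20}\kappa\,\delta_{ij}.
\end{gather*}
Each of $I_1$ and $I_2$ is the trace of the cube of a symmetric operator, so the three distinct factors can be placed in six equivalent ways. Using $g^{w\wb}=2$, the coefficients of $\nu^2t(t-1)/(w\wb)$ are
\[
\delta I_1:\quad6\big(-16\,\hat C_{w\wb w\wb}\tr Y+4\mathring K_z^{ij}\mathring K_{\zb}^{kl}\hat C_{kijl}\big),\qquad\quad
\delta I_2:\quad6\cdot64\,Y^{ij}\hat C_{wi\wb j}.
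\]
Together with $\mathring K_z^{ij}\mathring K_{\zb}^{kl}\hat C_{kijl}=\tr XY+\frac1{10}\kappa\tr Y$, these give the values used in Sect.~5.

\end{document}
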